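# Completeness and Complexity of Equivalence for Probabilistic Kleene Algebra with Angelic Nondeterminism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sound and complete axiomatisation of equivalence for the language of Ong, Ma and Kozen, which combines probabilistic choice, angelic nondeterminism and guarded recursion. The theory consists of finitely many equation schemes, the usual unique fixpoint rule, and one cancellation rule. To prove completeness, we rewrite programs into recursive probability tables and show that uniqueness of fixpoints extends to linear equations with signed coefficients. We then show that equivalence is decidable in randomised polynomial time and that, for automata, it is polynomial-time equivalent to arithmetic circuit identity testing. Both a complete axiomatisation and the complexity of equivalence were open.

## 1 Introduction

Ong, Ma and Kozen [12] introduced expressions and automata in which probabilistic choice coexists with the angelic nondeterminism of Kleene algebra. A program is run by a population of agents. An agent executing $e\oplus_r f$ flips a coin and follows one branch. An agent executing $e\mathbin{\&}f$ splits into two independent agents, one per branch. Each agent that terminates successfully contributes the word of actions it has performed, so a program denotes a random multiset of words. Two programs are *equivalent* when these random multisets have the same distribution.

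**Example 1.1.** The programs $(a\mathbin{\&}b)\oplus_{1/2}\mathsf{fail}$ and $a\oplus_{1/2}b$ produce each word with the same probability. They are not equivalent, since only the first can produce $a$ and $b$ together.

**Example 1.2.** Recursion lets the population grow without bound. Consider
$$e=\mathsf{fix}\,x.\ \mathsf{skip}\oplus_{1/2}a;(x\mathbin{\&}x),\qquad f=\mathsf{fix}\,y.\ (\mathsf{skip}\oplus_{1/2}a;y)\mathbin{\&}(\mathsf{skip}\oplus_{1/2}a;y).$$
The program $e$ is a critical branching process, observed through the number of childless individuals in each generation. The program $f$ is equivalent to $e\mathbin{\&}e$. Relations between programs are therefore polynomial in general, and not just linear.

Ong and Kozen [11] proved equivalence decidable using Gröbner bases. They left two problems open [11, Section 6].

- **Completeness.** Sound axioms appear in [12], but no complete system was known. Ong and Kozen call this a major open question.
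- **Complexity.** They give no bound for their algorithm, and expect it to need at least exponential space.

We give a complete system and determine the complexity. Our system adds one cancellation rule to laws of the kind proposed in [12]. We do not decide whether it would remain complete without that rule.

**Methodology.** Our proof resembles in some respects the completeness proof of Piedeleu, Torres-Ruiz, Silva and Zanasi for recursion-free probabilistic programs [13]; see [4] for a recent alternative. They rewrite a program into a convex sum of deterministic parts, collect these into a probability table, and separate the outputs one at a time. To handle conditioning, they compare tables only up to a nonzero common factor.

Our tables are polynomials, and separating one output from the rest yields a finite recursive system of tables. We too prove equality up to a common factor, but our factor is itself a recursively defined program. It acts as noise, and makes signed coefficients small enough to be absorbed into probabilities.

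Some such device is needed because the relations between programs form an ideal, whose generators satisfy recursive equations with large and negative coefficients. The fixpoint rule does not apply to those equations. Completeness theorems for probabilistic regular expressions [15] and probabilistic GKAT [14] concern a single agent. The former rests on finite generation results for linear and convex systems [5, 18], which do not cover products of states.

The use of Hilbert's basis theorem for program equivalence is established [2, 11, 17]. For general polynomial automata, equivalence is Ackermann-complete [2]. Our much smaller bound comes from the irreducibility of the varieties involved.

**Outline and main contributions.** Section 2 recalls the language and describes its semantics by generating functions. Section 3 presents the theory and proves it complete (Theorem 3.9). Section 4 shows that inequivalent states of a $k$-state automaton already differ on words of length less than $k$ (Theorem 4.1). It then places equivalence in $\mathsf{coRP}$ and matches it with identity testing (Theorems 4.2 and 4.3).

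## 2 Syntax and Semantics

### 2.1 Syntax

**Expressions.** Fix a finite nonempty alphabet $\Sigma$. Expressions are given by
$$e,f::=x\mid\mathsf{skip}\mid\mathsf{fail}\mid a\mid e\mathbin{\&}f\mid e\oplus_r f\mid e;f\mid\mathsf{fix}\,x.\,e\qquad(a\in\Sigma,\ r\in[0,1]).$$
Sequential composition binds most tightly, and its left operand must be closed.

Recursion must be guarded. Define the set of *unguarded leaves* of an expression by
$$\mathrm{ung}(x)=\{x\},\qquad\mathrm{ung}(\mathsf{skip})=\{\mathsf{skip}\},\qquad\mathrm{ung}(\mathsf{fail})=\mathrm{ung}(a)=\emptyset,$$
$$\mathrm{ung}(e\mathbin{\&}f)=\mathrm{ung}(e\oplus_rf)=\mathrm{ung}(e)\cup\mathrm{ung}(f),\qquad\mathrm{ung}(\mathsf{fix}\,x.\,e)=\mathrm{ung}(e).$$
Let $\mathrm{ung}(e;f)$ be $\mathrm{ung}(f)$ if $\mathsf{skip}\in\mathrm{ung}(e)$, and empty otherwise. We say that $x$ is *guarded* in $e$ if $x\notin\mathrm{ung}(e)$, and allow $\mathsf{fix}\,x.\,e$ only in that case.

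**Automata.** An *automaton* is a finite set $X$ of states, each with one defining equation of the form
$$x=\mathsf{skip},\qquad x=\mathsf{fail},\qquad x=a;y,\qquad x=y\mathbin{\&}y',\qquad\text{or}\qquad x=y\oplus_ry'.$$
The last two forms give *silent edges* from $x$ to $y$ and $y'$. The graph of silent edges must be acyclic. We abbreviate $x=y\oplus_1y$ to $x=y$.

### 2.2 Semantics

A closed expression denotes the distribution of a random multiset $m\in\mathbb N^{\Sigma^*}$ [12]. The expressions $\mathsf{fail}$, $\mathsf{skip}$ and $a$ give $\emptyset$, $\{\varepsilon\}$ and $\{a\}$. The operation $\mathbin{\&}$ adds independent samples, and $\oplus_r$ mixes distributions. In $e;f$, every occurrence of a word $w$ in a sample of $e$ is replaced by an independent sample of $f$, prefixed by $w$.

We work with generating functions. A real polynomial is *stochastic* if its coefficients are nonnegative and sum to $1$. Such polynomials are closed under products, convex sums and substitution.

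A *valuation* is a map $\zeta:\Sigma^*\to\mathbb R$ that equals $1$ on all but finitely many words. Its *depth* is the least $n$ such that $\zeta(w)=1$ whenever $|w|\ge n$. We write $\zeta_w(v)=\zeta(wv)$, and use $\mathbf 1$ for any valuation or vector whose entries are all $1$.

A *behaviour* is a function on valuations whose restriction to depth at most $n$ is, for every $n$, a stochastic polynomial in the values $\zeta(w)$ with $|w|<n$. The behaviour of $m$ is
$$\zeta\mapsto\mathbb E\prod_w\zeta(w)^{m(w)}.$$
The coefficients of its $n$-th polynomial form the probability table of $(m(w))_{|w|<n}$. Hence the behaviour and the distribution determine each other, and the semantics above takes the following form.

**Definition 2.1 (Semantics).** Given behaviours for the free variables, let
$$[\![\mathsf{fail}]\!](\zeta)=1,\qquad[\![\mathsf{skip}]\!](\zeta)=\zeta(\varepsilon),\qquad[\![a]\!](\zeta)=\zeta(a),$$
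$$[\![e\mathbin{\&}f]\!]=[\![e]\!]\cdot[\![f]\!],\qquad[\![e\oplus_rf]\!]=r[\![e]\!]+(1-r)[\![f]\!],$$
$$[\![e;f]\!](\zeta)=[\![e]\!]\big(w\mapsto[\![f]\!](\zeta_w)\big).$$
Finally, $[\![\mathsf{fix}\,x.\,e]\!]$ is the unique behaviour $M$ that equals $[\![e]\!]$ when $x$ is interpreted as $M$.

The last clause is well defined. By structural induction, $[\![e]\!](\zeta)$ depends only on the values $\zeta(w)$ and $[\![y]\!](\zeta_w)$ for free $y$. The word $w=\varepsilon$ is needed only if $\mathsf{skip}$, respectively $y$, lies in $\mathrm{ung}(e)$. So when $x$ is guarded, the equation defines $M$ by recursion on depth, starting from $M(\mathbf 1)=1$.

Note that $[\![a;f]\!](\zeta)=[\![f]\!](\zeta_a)$. The states of an automaton are interpreted by the unique behaviours satisfying their equations. To make this explicit, take an indeterminate $z$ for $\mathsf{skip}$ and an indeterminate $y^a$ for each $a;y$. Substituting along silent edges expresses each state $x$ as a stochastic polynomial $P_x$ in these indeterminates. Together they form the *transition map*
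$$P:\mathbb R\times(\mathbb R^X)^\Sigma\to\mathbb R^X.$$
The automaton itself is an arithmetic circuit computing $P$. The vector $\Phi(\zeta)=([\![x]\!](\zeta))_{x\in X}$ is determined by
$$\Phi(\mathbf 1)=\mathbf 1,\qquad\Phi(\zeta)=P\big(\zeta(\varepsilon),(\Phi(\zeta_a))_{a\in\Sigma}\big).\tag{1}$$

## 3 An Axiomatisation of Equivalence

### 3.1 Equational Theory

Let $\equiv$ be the least equivalence relation on closed expressions that contains the axioms below, is closed under the two rules, and allows a closed subexpression to be replaced by an equivalent one in any context.

| | Axiom or rule |
|---|---|
| A1 | $e\oplus_re\equiv e$ |
| A2 | $e\oplus_1f\equiv e$ |
| A3 | $e\oplus_rf\equiv f\oplus_{1-r}e$ |
| A4 | $(e\oplus_rf)\oplus_sg\equiv e\oplus_{rs}(f\oplus_{s(1-r)/(1-rs)}g)$ for $rs\ne1$ |
| B1 | $(e\mathbin{\&}f)\mathbin{\&}g\equiv e\mathbin{\&}(f\mathbin{\&}g)$, $\quad e\mathbin{\&}f\equiv f\mathbin{\&}e$, $\quad e\mathbin{\&}\mathsf{fail}\equiv e$ |
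| B2 | $(e\oplus_rf)\mathbin{\&}g\equiv(e\mathbin{\&}g)\oplus_r(f\mathbin{\&}g)$ |
| C1 | $(e;f);g\equiv e;(f;g)$, $\quad\mathsf{skip};e\equiv e\equiv e;\mathsf{skip}$ |
| C2 | $\mathsf{fail};g\equiv\mathsf{fail}$, $\quad(e\mathbin{\&}f);g\equiv e;g\mathbin{\&}f;g$, $\quad(e\oplus_rf);g\equiv e;g\oplus_rf;g$ |
| D | $a;\mathsf{fail}\equiv\mathsf{fail}$, $\quad a;(e\mathbin{\&}f)\equiv a;e\mathbin{\&}a;f$, $\quad a;(e\oplus_rf)\equiv a;e\oplus_ra;f$ |
| E1 | $\mathsf{fix}\,x.\,e\equiv e[\mathsf{fix}\,x.\,e/x]$ |
| E2 | if $f\equiv e[f/x]$ and $x$ is guarded in $e$, then $f\equiv\mathsf{fix}\,x.\,e$ |
| F | if $(e\mathbin{\&}h)\oplus_rg\equiv(f\mathbin{\&}h)\oplus_rg$ and $r>0$, then $e\equiv f$ |

The blocks have the following meaning.

- Block A consists of the laws of convex sums [20].
- Block B makes $\mathbin{\&}$ a commutative monoid that distributes over convex sums. It is not idempotent, since multiplicities count.
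- Blocks C and D govern sequencing. Left distributivity is assumed only for letters.
- Block E is the fixpoint principle of Salomaa and Milner [10, 16], in a single unknown.
- Rule F removes a common alternative $g$ and a common independent component $h$.

We claim no novelty for blocks A–E.

**Remark 3.1.** Rule F does not hold in every model of A–E. Read Definition 2.1 with polynomials over the Boolean semiring, sending every positive weight to $1$. This records only supports, and it validates A–E. For $g=\mathsf{skip}\oplus_{1/2}\mathsf{fail}$, it identifies $\mathsf{skip}\oplus_{1/2}g$ with $\mathsf{fail}\oplus_{1/2}g$, but it separates $\mathsf{skip}$ from $\mathsf{fail}$.

### 3.2 Soundness

**Theorem 3.2 (Soundness).** *If $e\equiv f$, then $[\![e]\!]=[\![f]\!]$.*

*Proof.* Blocks A, B, C2, D and the unit laws of C1 are immediate from Definition 2.1. Both sides of the associativity law in C1 send $\zeta$ to
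$$[\![e]\!]\big(w\mapsto[\![f]\!](v\mapsto[\![g]\!](\zeta_{wv}))\big).$$
Block E restates the definition of $\mathsf{fix}$.

The premise of F gives $([\![e]\!]-[\![f]\!])\cdot[\![h]\!]=0$. At each depth this is an identity of real polynomials. The factor $[\![h]\!]$ is nonzero, because $[\![h]\!](\mathbf 1)=1$. Hence $[\![e]\!]=[\![f]\!]$. ∎

### 3.3 Completeness

The proof has three steps.

1. We rewrite expressions into a finite recursive system of probability tables.
2. We show that the polynomial relations between its states are generated by finitely many relations, which satisfy a linear recursive system with signed coefficients.
3. We show that the theory forces the solutions of such a signed system to vanish. This is the main step.

#### 3.3.1 Preliminaries

Let $T$ be the set of closed expressions modulo $\equiv$. Equality in $T$ is provable equality. The first lemma, a multiplicative version of Stone's embedding of convex spaces [20], lets us calculate in $T$ with polynomials.

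**Lemma 3.3 (Ring of programs).** *The set $T$ embeds in a commutative $\mathbb R$-algebra $\mathcal A$ with algebra endomorphisms $\sigma_a$, for $a\in\Sigma$, such that for all $t,u\in T$,*
$$\mathsf{fail}=1,\qquad t\mathbin{\&}u=tu,\qquad t\oplus_ru=rt+(1-r)u,\qquad a;t=\sigma_at.$$
*Every element of $\mathcal A$ is a linear combination of elements of $T$.*

*Proof.* Let $C$ consist of a zero element and the formal multiples $\lambda\cdot t$, with *weight* $\lambda>0$ and $t\in T$. Define
$$\lambda\cdot t+\mu\cdot u=(\lambda+\mu)\cdot(t\oplus_{\lambda/(\lambda+\mu)}u),\qquad(\lambda\cdot t)(\mu\cdot u)=\lambda\mu\cdot(t\mathbin{\&}u).$$
Addition is commutative and associative by A3 and A4. By block B, $C$ is a commutative semiring with unit $1\cdot\mathsf{fail}$. By A1, the map $\lambda\mapsto\lambda\cdot\mathsf{fail}$ is a semiring homomorphism from $\mathbb R_{\ge0}$.

Suppose $c+\mu\cdot u=c'+\mu\cdot u$. Then $c$ and $c'$ have the same weight. Either both are zero, or they are equal by rule F with $h=\mathsf{fail}$. Thus addition is cancellative, and $C$ embeds in its ring of differences $\mathcal A$, which is an $\mathbb R$-algebra.

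Identify $t$ with $1\cdot t$. By D, the map $\lambda\cdot t\mapsto\lambda\cdot(a;t)$ is an endomorphism of $C$ that fixes scalars. It extends to an endomorphism $\sigma_a$ of $\mathcal A$. The displayed identities hold by construction, using A2 and A3 when $r\in\{0,1\}$. ∎

In particular, a stochastic polynomial takes values in $T$ on arguments from $T$.

**Lemma 3.4 (Stochastic systems).** *Let $Q_1,\dots,Q_m$ be stochastic polynomials and $\vec c$ a tuple of elements of $T$. The equations*
$$t_i=Q_i\big(\vec c,(\sigma_at_j)_{a,j}\big)\qquad(1\le i\le m)$$
*have exactly one solution in $T^m$.*

*Proof.* Write the $i$-th right-hand side as a convex sum of $\mathbin{\&}$-products of closed expressions and expressions $a;x_j$. This gives an expression $e_i$ in which all variables are guarded. It suffices to show that every system $t_i\equiv e_i[\vec t/\vec x]$ with all variables guarded has a unique solution. We use Milner's elimination argument [10], by induction on $m$.

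The case $m=0$ is trivial. Otherwise put $e'_m=\mathsf{fix}\,x_m.\,e_m$, and $e'_i=e_i[e'_m/x_m]$ for $i<m$. All variables remain guarded. By E1 and E2, the last equation is equivalent to
$$t_m\equiv e'_m[t_1/x_1,\dots,t_{m-1}/x_{m-1}].$$
Given this, the other equations say that $t_1,\dots,t_{m-1}$ solve the system $e'_1,\dots,e'_{m-1}$. That system has a unique solution by the induction hypothesis, and this solution determines $t_m$. ∎

#### 3.3.2 Pre-normal form

The next lemma carries out the translation from expressions to automata [12] inside the theory.

**Lemma 3.5 (Pre-normalisation).** *From a closed expression $e$ one can construct in polynomial time an automaton $X$, with linearly many states and a distinguished state $x_e$, with the following property. There is $s\in T^X$ such that $s_{x_e}=e$ and*
$$s=P\big(\mathsf{skip},(\sigma_as)_{a\in\Sigma}\big).\tag{2}$$
*Moreover, $[\![x_e]\!]=[\![e]\!]$.*

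*Proof.* The states are the occurrences of subexpressions of $e$, together with one extra state $\top$. The state $x_e$ is the root.

Give each occurrence $u$ a continuation $\mathrm{next}(u)$ as follows. The root has continuation $\top$. In $u_1;u_2$, the continuation of $u_1$ is $u_2$. Every other occurrence inherits the continuation of its parent. Left operands are closed, so a variable occurrence has the same continuation as its binder.

The defining equations are $\top=\mathsf{skip}$ and the following.

| Form of $u$ | Equation |
|---|---|
| $\mathsf{skip}$ | $u=\mathrm{next}(u)$ |
| $\mathsf{fail}$ | $u=\mathsf{fail}$ |
| $a$ | $u=a;\mathrm{next}(u)$ |
| $u_1\mathbin{\&}u_2$ | $u=u_1\mathbin{\&}u_2$ |
| $u_1\oplus_ru_2$ | $u=u_1\oplus_ru_2$ |
| $u_1;u_2$ or $\mathsf{fix}\,x.\,u_1$ | $u=u_1$ |
| a variable with binder $v$ | $u=v$ |

Two facts follow together by induction on $u$. First, there is no silent cycle inside $u$. Second, a silent path starting at $u$ can first leave $u$ only by going to the binder of a variable in $\mathrm{ung}(u)$, or to $\mathrm{next}(u)$ when $\mathsf{skip}\in\mathrm{ung}(u)$. The only constructor that could create a cycle is $\mathsf{fix}\,x.\,u_1$, and by the second fact this would require $x\in\mathrm{ung}(u_1)$. So $X$ is an automaton.

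Let $\bar u$ be the closed expression obtained from $u$ by replacing each free variable with $\bar v$, where $v$ is its binder. Put
$$s_\top=\mathsf{skip},\qquad s_u=\bar u;s_{\mathrm{next}(u)}.$$
This recursion is well founded, since $\mathrm{next}(u)$ is $\top$ or lies strictly to the right of $u$. The family $s$ satisfies each defining equation, either by definition or by C1, C2 or E1. Substituting along silent edges gives (2).

Finally, $s_{x_e}=e;\mathsf{skip}\equiv e$. By soundness, the behaviours $[\![s_x]\!]$ satisfy the defining equations, so $[\![s_x]\!]=[\![x]\!]$ for every state $x$. ∎

#### 3.3.3 Relations between states

Fix an automaton $X$, and regard its states as indeterminates. Its *ideal of relations* is
$$I=\{G\in\mathbb R[X]:G(\Phi(\zeta))=0\text{ for every valuation }\zeta\}.$$
For $G\in\mathbb R[X]$, write $G^a$ for the result of renaming each $y$ to $y^a$. Ideals of this kind also underlie the decision procedure of [11].

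**Lemma 3.6 (Finite basis).** *The ideal $I$ has finitely many generators $G_1,\dots,G_m$, each a difference of two stochastic polynomials. There are real polynomials $C_{iaj}$ in $z$ and the $y^{a'}$ such that*
$$G_i\circ P=\sum_{a,j}C_{iaj}\,G_j^a.\tag{3}$$

*Proof.* By Hilbert's basis theorem, $I$ is generated by finitely many nonzero polynomials. Each vanishes at $\Phi(\mathbf 1)=\mathbf 1$, so its positive and negative parts have the same coefficient sum. Dividing by that sum gives the required form.

Let $W\subseteq\mathbb R^X$ be the image of $\Phi$. The number $\zeta(\varepsilon)$ and the valuations $\zeta_a$ can be chosen independently. So, by (1), $G_i\circ P$ vanishes on $\mathbb R\times W^\Sigma$.

Choose a basis of a linear complement of $I$ in $\mathbb R[X]$. Its elements are linearly independent as functions on $W$. Modulo the ideal generated by all the $G_j^a$, the polynomial $G_i\circ P$ is a linear combination of products $z^n\prod_a(E_a)^a$, where each $E_a$ belongs to this basis. This combination also vanishes on $\mathbb R\times W^\Sigma$. Products of linearly independent functions of separate arguments are linearly independent, so the combination is zero. This proves (3). ∎

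#### 3.3.4 Signed systems

The coefficients in (3) need not be probabilities, so Lemma 3.4 does not apply. We make them small by averaging over a large box, as in Følner's condition [6].

Write $|Q|$ for the polynomial obtained from $Q$ by taking absolute values of coefficients, and $\|Q\|=|Q|(\mathbf 1)$. This norm is submultiplicative.

**Lemma 3.7 (Noise).** *Let $D_1,\dots,D_m$ be real polynomials that vanish at $\mathbf 1$. There are stochastic polynomials $\Lambda$ and $B$ such that every $B+\Lambda D_i$ is stochastic.*

*Proof.* Let $y_1,\dots,y_n$ be the indeterminates, and write $D_i=\sum_l(y_l-1)D_{il}$. For an integer $L\ge1$, put
$$\Lambda=\prod_{l=1}^n\frac{1+y_l+\dots+y_l^{L-1}}{L}.$$
The polynomial $(y_l-1)\Lambda$ is $(y_l^L-1)/L$ times a stochastic polynomial. Hence
$$\|\Lambda D_i\|\le\frac2L\sum_l\|D_{il}\|.$$
Choose $L$ so large that $\eta=\sum_i\|\Lambda D_i\|\le1$, and let $B=1-\eta+\sum_i|\Lambda D_i|$. Both $B$ and $B+\Lambda D_i$ have nonnegative coefficients and take the value $1$ at $\mathbf 1$. ∎

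In our application, $\Lambda$ involves the unknowns themselves, and must be applied again at every level of the recursion. We therefore define the accumulated noise $h$ by a recursive equation of its own. It plays the role of a catalyst in the sense of ordered semirings [7].

**Proposition 3.8 (Signed uniqueness).** *Let $p_i,q_i\in T$ and $g_i=p_i-q_i$ for $1\le i\le m$. Suppose that, for some $c_{iaj}\in\mathcal A$,*
$$g_i=\sum_{a,j}c_{iaj}\,\sigma_ag_j\qquad(1\le i\le m).\tag{4}$$
*Then $p_i=q_i$ for all $i$.*

*Proof.* By Lemma 3.3, there are a finite tuple $\vec c$ in $T$ and real polynomials $K_{iaj}$ with $c_{iaj}=K_{iaj}(\vec c)$. Take indeterminates $\vec Z$, $H_a$, $U_{aj}$ and $V_{aj}$, and define
$$\Pi=\prod_aH_a,\qquad D_i=2\sum_{a,j}K_{iaj}(\vec Z)\,(U_{aj}-V_{aj})\prod_{a'\ne a}H_{a'}.$$
Each $D_i$ vanishes at $\mathbf 1$. Let $\Lambda$ and $B$ be given by Lemma 3.7.

For a polynomial $Q$, an element $h\in T$ and tuples $u,v\in T^m$, write $Q[h,u,v]$ for the value of $Q$ at
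$$\vec Z=\vec c,\qquad H_a=\sigma_ah,\qquad U_{aj}=\sigma_au_j,\qquad V_{aj}=\sigma_av_j.$$
Consider the following system in the unknowns $h,u,v$:
$$\begin{aligned}
h&=(\Lambda\Pi)[h,u,v],\\
u_i&=\tfrac12q_i\,(\Lambda\Pi)[h,u,v]+\tfrac12(B+\Lambda D_i)[h,u,v],\\
v_i&=\tfrac12q_i\,(\Lambda\Pi)[h,u,v]+\tfrac12B[h,u,v].
\end{aligned}\tag{5}$$
Its right-hand sides are stochastic, so it has a unique solution by Lemma 3.4. We construct that solution in two ways.

*First construction.* Delete the equations for $u$, and replace $u$ by $v$ in the others. The result is a stochastic system, with a solution $(h',v')$. Since $D_i[h',v',v']=0$, the triple $(h',v',v')$ solves (5). Thus the solution of (5) satisfies $u=v$.

*Second construction.* Take unknowns $h$ and $d$, and let $u_j$ and $v_j$ abbreviate
$$u_j=\tfrac12p_jh+\tfrac12d,\qquad v_j=\tfrac12q_jh+\tfrac12d.\tag{6}$$
Then $\sigma_au_j$ and $\sigma_av_j$ are stochastic polynomials in $\sigma_ah$, $\sigma_ad$ and the constants $\sigma_ap_j,\sigma_aq_j\in T$. By Lemma 3.4, there are therefore $h,d\in T$ with
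$$h=(\Lambda\Pi)[h,u,v],\qquad d=B[h,u,v].$$
The resulting triple $(h,u,v)$ satisfies the first and third lines of (5).

For the second line, (6) gives $\sigma_au_j-\sigma_av_j=\frac12(\sigma_ag_j)(\sigma_ah)$. Hence, by (4),
$$D_i[h,u,v]=\Big(\sum_{a,j}c_{iaj}\,\sigma_ag_j\Big)\prod_a\sigma_ah=g_i\,\Pi[h,u,v].$$
It follows that $(\Lambda D_i)[h,u,v]=g_ih$. The right-hand side of the second line is thus
$$\tfrac12q_ih+\tfrac12d+\tfrac12g_ih=\tfrac12p_ih+\tfrac12d=u_i.$$
So $(h,u,v)$ solves (5).

By uniqueness, the two constructions agree, and so $u_i=v_i$. In view of (6), this says
$$(p_i\mathbin{\&}h)\oplus_{1/2}d\equiv(q_i\mathbin{\&}h)\oplus_{1/2}d.$$
Rule F gives $p_i\equiv q_i$. ∎

#### 3.3.5 Completeness for arbitrary expressions

**Theorem 3.9 (Completeness).** *For closed expressions $e$ and $f$, we have $[\![e]\!]=[\![f]\!]$ if and only if $e\equiv f$.*

*Proof.* One direction is Theorem 3.2. For the other, apply Lemma 3.5 to $e$ and $f$, and take the disjoint union $X$ of the two automata. We obtain $s\in T^X$ satisfying (2), with $s_{x_e}=e$ and $s_{x_f}=f$. Since $[\![e]\!]=[\![f]\!]$, the polynomial $x_e-x_f$ lies in $I$.

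Let $G_1,\dots,G_m$ be as in Lemma 3.6, and put $g_i=G_i(s)\in\mathcal A$. Each $g_i$ is a difference of two elements of $T$. Evaluate (3) at $z=\mathsf{skip}$ and $y^a=\sigma_as_y$. By (2), the left-hand side becomes $g_i$. Since $\sigma_a$ is an algebra endomorphism, $G_j^a$ becomes $\sigma_ag_j$.

The $g_i$ therefore satisfy a system of the form (4), and they vanish by Proposition 3.8. So every polynomial in $I$ vanishes at $s$. In particular $s_{x_e}=s_{x_f}$, that is, $e\equiv f$. ∎

## 4 Deciding Equivalence

From now on, all biases are rational numbers written in binary, and $\Sigma$ is part of the input. By Lemma 3.5, upper bounds for automata also apply to expressions.

*Arithmetic circuit identity testing* (ACIT) asks whether a circuit with gates $+,-,\times$, over variables and the constants $0$ and $1$, computes the zero polynomial. We use the following standard facts.

- ACIT is in $\mathsf{coRP}$: there is a randomised polynomial-time test whose answer "nonzero" is always correct [8].
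- ACIT reduces in polynomial time to its variable-free case [1].
- Determinants have division-free circuits constructible in polynomial time [3]. So do the partial derivatives of a given circuit.
- The Zariski closure of the image of a complex polynomial map is irreducible. Its dimension is the rank of the Jacobian matrix over the field of rational functions.
- A proper closed subset of an irreducible variety has smaller dimension.

Rational constants in a circuit are handled by keeping a numerator and a denominator at each gate.

### 4.1 Short words suffice

Fix an automaton with $k$ states. The restriction of $\Phi$ to depth at most $n$ is polynomial, so it extends to a map
$$\Phi_n:\mathbb C^{\Sigma^{<n}}\to\mathbb C^X.$$
Let $\mathcal V_n$ be the Zariski closure of its image. The dimension argument below adapts Sontag's argument for polynomial control systems started at an equilibrium [19].

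**Theorem 4.1 (Depth bound).** *We have $\mathcal V_n=\mathcal V_k$ for all $n\ge k$. Consequently, two states are equivalent if and only if they induce the same joint distribution on the multiplicities of words of length less than $k$.*

*Proof.* Each $\mathcal V_n$ is irreducible. Setting $\zeta(w)=1$ for $|w|=n$ turns $\Phi_{n+1}$ into $\Phi_n$, so $\mathcal V_n\subseteq\mathcal V_{n+1}$. By (1), and because a product of dense subsets is dense,
$$\mathcal V_{n+1}=\overline{P(\mathbb C\times\mathcal V_n^\Sigma)}.\tag{7}$$
Thus the chain is constant as soon as two consecutive terms agree. Until then, each step raises the dimension, which is at most $k$. This proves the first claim.

If coordinates $x$ and $y$ of $\Phi_k$ agree, then these coordinates agree on all of $\mathcal V_k$. They therefore agree for every $\Phi_n$, so $[\![x]\!]=[\![y]\!]$. The converse is immediate. ∎

### 4.2 Upper bound

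The map $\Phi_k$ has exponentially many variables when $|\Sigma|\ge2$. However, its image has dimension at most $k$, so all but $k$ variables can be frozen. We do this one level at a time.

**Theorem 4.2 (Upper bound).** *Equivalence of automata, and of closed expressions, is decidable in deterministic polynomial time with an ACIT oracle. It also belongs to $\mathsf{coRP}$.*

*Proof.* A *skeleton of level $n$* is a restriction $\psi:\mathbb C^S\to\mathbb C^X$ of $\Phi_n$, obtained by fixing the positions outside a set $S\subseteq\Sigma^{<n}$ to integers. It is *faithful* if its image is dense in $\mathcal V_n$.

We represent a skeleton by a circuit with one copy of $P$ for each prefix of a word in $S$, wired according to (1). The remaining inputs of these copies are constants: values of fixed positions, or values of subtrees with no free position. All constants are computed in one shared variable-free circuit, the *store*. If $|S|\le k$ and $n\le k$, then at most $k^2$ copies of $P$ lie outside the store.

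The constant map $\mathbf 1$ is a faithful skeleton of level $0$. Given a faithful skeleton $\psi$ of level $n<k$ with at most $k$ variables, we construct one of level $n+1$ in three steps.

1. *Graft.* Take a fresh tuple of variables $\vec y_a$ for each letter, and form
$$\psi'=P\big(z,(\psi(\vec y_a))_{a\in\Sigma}\big).$$
The store is shared between the copies. By (7), $\psi'$ is a faithful skeleton of level $n+1$. It has at most $1+|\Sigma|k$ variables and at most $1+|\Sigma|k^2$ copies of $P$ outside the store.

2. *Select.* Greedily choose a maximal linearly independent set of columns of the Jacobian of $\psi'$. A matrix $J$ of real polynomials has independent columns exactly when $\det(J^{\mathsf T}J)$ is a nonzero polynomial, so each test is an ACIT query. Let $S'$ be the selected variables and $\Delta$ their determinant, with $\Delta=1$ if $S'$ is empty. Then $|S'|=\dim\mathcal V_{n+1}\le k$.

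3. *Freeze.* Replace each variable outside $S'$ in turn by an integer, chosen as described below so that $\Delta$ stays nonzero. Move to the store every copy of $P$ whose subtree no longer contains a free position.

The resulting map has Jacobian rank $\dim\mathcal V_{n+1}$, and its image lies in the irreducible variety $\mathcal V_{n+1}$. It is therefore faithful.

After $k$ rounds, one more query tests whether coordinates $x$ and $y$ of the skeleton are the same polynomial. By faithfulness and Theorem 4.1, this decides whether $x$ and $y$ are equivalent.

It remains to choose the integers and bound the sizes. We take the integers from a single chain of squarings in the store,
$$N_0=2,\qquad N_{j+1}=N_j^2.$$
Apart from this chain, the store gains at most $1+|\Sigma|k^2$ copies of $P$ per round. Hence there is a bound $\gamma$, polynomial in the input size, on the number of gates outside the chain in any circuit that we build, including the gates needed to clear denominators.

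Suppose the chain currently ends at $N_\ell$. A gate whose inputs have norm at most $M\ge2$ has output of norm at most $M^2$. So the numerator of $\Delta$ is an integer polynomial of norm at most $N_{\ell+\gamma}$. Regard it as a polynomial in the other variables, with coefficients that are univariate polynomials in the variable being frozen, and pick a nonzero such coefficient. Any nonzero integer root of it divides its lowest nonzero coefficient, so $N_{\ell+\gamma+1}$ is not a root.

We therefore extend the chain by $\gamma+1$ gates and substitute $N_{\ell+\gamma+1}$. There are at most $k(1+|\Sigma|k)$ substitutions in total, so the chain has polynomial length. This proves the first claim.

For the second claim, answer the queries with the one-sided randomised test, repeated so that all answers are correct with probability at least $1/2$. The answer "nonzero" is never wrong, so at most $k$ columns are ever selected and the time bound always holds. Whatever the answers, the final map is a restriction of $\Phi_k$. Equivalent states are therefore always accepted, and inequivalent states are rejected with probability at least $1/2$. ∎

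The conclusion of [12] asserts that equivalence is PSPACE-hard, by comparison with Kleene algebra. That comparison does not give a reduction, because expressions without $\oplus$ are compared here by multiplicities and not by languages. By Theorem 4.2, PSPACE-hardness would imply $\mathsf{PSPACE}=\mathsf{coRP}$.

### 4.3 Lower bound

The following reduction is similar to one for weighted visibly pushdown automata [9].

**Theorem 4.3 (Lower bound).** *ACIT reduces in polynomial time to equivalence of automata, even of acyclic automata with fair coins. The two problems are thus equivalent under polynomial-time Turing reductions.*

*Proof.* Take a variable-free circuit. With polynomial overhead, arrange it in layers as follows. Layer $0$ holds the constants $0$ and $1$. Each later gate reads from the preceding layer. Each layer contains either only products, or only sums and differences. To achieve this, carry $0$ and $1$ through all layers, and pass values forward by multiplying by $1$ or adding $0$.

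We assign states $p_g,q_g$ to each gate $g$ so that
$$[\![p_g]\!]-[\![q_g]\!]=\mathrm{val}(g)\cdot\pi,$$
where $\pi$ is a nonzero polynomial in $z=\zeta(\varepsilon)$ depending only on the layer of $g$.

In layer $0$, assign $(\mathsf{skip},\mathsf{fail})$ to $1$ and $(\mathsf{fail},\mathsf{fail})$ to $0$, so that $\pi=z-1$. For a gate whose inputs have the pairs $(p,q)$ and $(p',q')$, use the following states.

| Gate | $p_g$ | $q_g$ | New factor |
|---|---|---|---|
| $+$ | $p\oplus_{1/2}p'$ | $q\oplus_{1/2}q'$ | $\pi/2$ |
| $-$ | $p\oplus_{1/2}q'$ | $q\oplus_{1/2}p'$ | $\pi/2$ |
| $\times$ | $(p\mathbin{\&}p')\oplus_{1/2}(q\mathbin{\&}q')$ | $(p\mathbin{\&}q')\oplus_{1/2}(q\mathbin{\&}p')$ | $\pi^2/2$ |

Each gate needs at most six states. The two states of the output gate are equivalent exactly when the circuit evaluates to $0$. The reduction in the other direction is Theorem 4.2. ∎

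## 5 Conclusion and Future Work

We have axiomatised equivalence of guarded programs with probabilistic choice and angelic nondeterminism. The proof, like that of [13], uses probability tables, here with recursion and unbounded populations of agents. Its main step turns a signed recursive system into a stochastic one, at the price of a common factor that is then cancelled. We have also placed equivalence in $\mathsf{coRP}$. For automata, it has a deterministic polynomial-time algorithm if and only if ACIT does.

Three questions remain. First, rule F is not valid in all models of A–E, but we do not know whether removing it loses any equation between closed expressions. Second, our lower bound uses the sharing available in automata, and we do not know whether it holds for expressions. Third, Hilbert's basis theorem gives no bound on the length of derivations, and it would be useful to know whether the methods of Section 4 yield short ones.
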